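# Exact dissipative solitons in forced cyclic structures and a sharp criterion for their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localised vibrations in rings of damped Duffing oscillators under travelling wave forcing have been predicted from an envelope equation and computed numerically. Here they are constructed as exact invariant tori of the full equations of motion, for large numbers $N$ of oscillators, with relative error $O(1/N)$ for all time. Apart from marginal cases, their stability is decided by the usual envelope test together with an explicit inequality for pairs of modes far from the forced wave. The envelope test alone suffices in the defocusing range and for engine orders with $k/N$ above, and bounded away from, $1/4$. At $k=N/4$, solitons that pass it can be unstable for every large $N$ and all stiffnesses. In the remaining focusing range it fails on narrow windows of the coupling stiffness. Attracting solitons with any number of humps nevertheless exist throughout the focusing range.

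**Keywords:** cyclic structures, dissipative solitons, invariant tori, four-wave resonance, Lugiato–Lefever equation

## 1. Introduction

A ring of identical nonlinear oscillators is the simplest model of a bladed disk in which vibration localises without mistuning. Fontanela et al. [1] reduced such a ring formally to a damped and driven nonlinear Schrödinger equation. They computed solitons bifurcating from the forced travelling wave and assessed their stability within the reduced equation. Corresponding quasi-periodic motions of the ring were later computed by harmonic balance [2].

The reduced model is the Lugiato–Lefever equation (LLE) [3,4], for which there is now a rigorous theory. It includes global branches [5], stable waves near the conservative limit [6], and stable periodic solutions with any number of pulses [7]. Its connection with the mechanical system is less complete. The approximation theorems for oscillator chains [8] and damped, driven Klein–Gordon models [9,10] hold on finite time intervals. They give neither persistent solitons nor their stability. Resonances can also invalidate an envelope approximation, as proved for water waves in Ref. [11]. Instability of uniform waves to distant sidebands is known in lattices [12] and optical resonators [13].

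The present work establishes existence and stability in the ring itself. Its main result is a criterion that accounts for all $N$ modes and is necessary and sufficient outside marginal cases. To my knowledge, the exact solitons and the criterion are both new. Solutions of the LLE are taken from Refs. [6,7] where examples are needed. The proof adapts standard tools: error estimates for cubic nonlinearities [14], Wiener algebra norms [15], and graph transforms near approximately invariant manifolds [16].

Section 2 introduces the model and the criterion. Section 3 states the theorem, and Sec. 4 derives its consequences for each range of engine orders. Section 5 gives conclusions and limitations. The theorem is proved in the Appendices.

## 2. The minimal model and its envelope

The system of Ref. [1] is
$$
\ddot u_n+\gamma^2\dot u_n+\omega_0^2u_n-\omega_c^2(u_{n-1}+u_{n+1}-2u_n)+\xi u_n^3=F_0e^{i\varphi_n}+\text{c.c.},\tag{1}
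$$
with $n\in\mathbb Z_N$ and $\xi>0$. Here $\varphi_n=\kappa n-\omega_ft$, $a=2\pi/N$ and $\kappa=ka\in[0,\pi]$, where the integer $k$ is the engine order.

### 2.1. Linear analysis of the conservative ring

Write
$$
\omega(p)=\sqrt{\omega_0^2+4\omega_c^2\sin^2(p/2)},\qquad w=\omega(\kappa),\qquad c=\omega'(\kappa).
$$
Then $wc=\omega_c^2\sin\kappa$ and $w\omega''(\kappa)=\omega_c^2\cos\kappa-c^2$. The angular group velocity is $c_g=ac$.

Throughout, $(\omega_0,\omega_c,\kappa)$ ranges over a compact set $\mathcal K$ on which $\omega_0,\omega_c>0$ and $\omega''(\kappa)$ has a fixed nonzero sign $s$. The ring is focusing for $s=-1$ and defocusing for $s=1$. All constants are uniform in $N$ and on $\mathcal K$.

The forced wave can pump the waves $\kappa\pm q$ when $q$ is a zero of
$$
f(q)=\omega(\kappa+q)+\omega(\kappa-q)-2w .
$$

**Lemma 1.** (i) For all $p,q$, one has $\omega(p+q)<\omega(p)+\omega(q)$.

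(ii) A number $q\not\equiv0\pmod{2\pi}$ is a zero of $f$ exactly when
$$
c^2\cos^2(q/2)=\omega_c^2\cos\kappa .\tag{2}
$$
Such zeros exist exactly when $s=-1$ and $\kappa\le\pi/2$.

(iii) At such a zero, $\omega(\kappa\pm q)=w\pm c\sin q$ and $\omega'(\kappa\pm q)\ne c$. If $\kappa<\pi/2$, then $f'(q)\neq0$. If $\kappa=\pi/2$, then $q\equiv\pi$ and $f''(q)\ne0$.

*Proof.* The number $\omega(p)$ is the length of the vector $(\omega_0,2\omega_c|\sin(p/2)|)$. Part (i) follows from subadditivity of $|\sin|$, the triangle inequality and $\omega_0>0$.

For the other parts, use the identity
$$
\omega(\kappa\pm q)^2=w^2+4\omega_c^2\cos\kappa\,\sin^2(q/2)\pm2wc\sin q.\tag{3}
$$
If $f(q)=0$, write $\omega(\kappa\pm q)=w\pm d$. Then $d=c\sin q$ and $d^2=4\omega_c^2\cos\kappa\sin^2(q/2)$, which gives Eq. (2).

Conversely, Eqs. (2) and (3) give $\omega(\kappa\pm q)=|w\pm c\sin q|$. If either expression inside the modulus were negative, the two frequencies would differ by $2w$, contrary to (i). Hence $f(q)=0$.

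Equation (2) forces $c\neq0$. It has a solution $q\not\equiv0$ exactly when $0\le\omega_c^2\cos\kappa<c^2$, which proves (ii).

Differentiating Eq. (3) in $q$ and inserting Eq. (2) yields
$$
\omega'(\kappa\pm q)-c=-c\sin^2(q/2)\left(1+\frac{w}{\omega(\kappa\pm q)}\right)\neq0 .
$$
Thus $f'(q)=0$ requires $\sin q=0$, so that $q\equiv\pi$ and $\kappa=\pi/2$. In that case $f''(\pi)=2\omega''(\kappa)\ne0$. ∎

### 2.2. The weakly nonlinear regime

Set $\mu=a^2|\omega''(\kappa)|/2$, $\tau=\mu t$, $\nu=c_g/\mu$ and $\alpha=\sqrt{2w\mu/(3\xi)}$. The damping, frequency and force are parametrised by
$$
\gamma^2=2\mu\Gamma,\qquad \omega_f=w-\mu\delta,\qquad F_0=2w\mu\alpha h,\tag{4}
$$
with fixed real $\delta,h$ and fixed $\Gamma>0$. This is the scaling of Ref. [1], with small parameter proportional to $1/N$.

Let $\Lambda$ be the positive square root of the linear stiffness matrix, and define
$$
y=(2\alpha)^{-1}e^{-i\varphi}(u+i\Lambda^{-1}\dot u),\qquad\text{so that}\qquad u=\alpha ye^{i\varphi}+\text{c.c.}
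$$
Equation (1) is then exactly equivalent to
$$
\begin{aligned}
iy_\tau={}&(\Omega-i\Gamma)y+b(|y|^2y-h)+i\Gamma\bar ye^{-2i\varphi}\\
&+b\left[\tfrac13y^3e^{2i\varphi}+(|y|^2\bar y-h)e^{-2i\varphi}+\tfrac13\bar y^3e^{-4i\varphi}\right].
\end{aligned}\tag{5}
$$
The operators $\Omega$ and $b$ multiply the Fourier mode $e^{ilx}$, where $x=na$, by
$$
\Omega_l=\frac{\omega(\kappa+al)-\omega_f}{\mu},\qquad b_l=\frac{w}{\omega(\kappa+al)} .
$$
For all integers $l$, Taylor's theorem gives
$$
\Omega_l=\delta+\nu l+sl^2+O(|l|^3/N),\qquad b_l=1+O(|l|/N).\tag{6}
$$
Omitting these remainders and the terms containing $\varphi$ gives, in the frame moving with speed $\nu$, the LLE
$$
i\psi_\tau=(\delta-i\Gamma)\psi-s\psi_{xx}+|\psi|^2\psi-h.\tag{7}
$$

A *soliton profile* will mean any nonconstant, $2\pi$-periodic steady solution $\psi$ of Eq. (7). Such a solution is smooth, and no symmetry is assumed.

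The norm $\|y\|$ is the sum of the moduli of the Fourier coefficients. It dominates $\max_n|y_n|$ and satisfies $\|yz\|\le\|y\|\|z\|$. With $\psi$ sampled on the lattice, the distance to the soliton is
$$
d(y)=\min_\theta\|y-\psi(\cdot+\theta)\|.
$$

### 2.3. Stability analysis

The linearisation of Eq. (7) is the real-linear operator
$$
\mathcal Lv=-\Gamma v-i(\delta v-sv_{xx}+2|\psi|^2v+\psi^2\bar v)
$$
on $2\pi$-periodic functions. It has $\psi'$ in its kernel. The profile *passes the envelope test* if no eigenvalue has positive real part. It is *hyperbolic* if zero is algebraically simple and is the only eigenvalue on the imaginary axis.

A second test concerns the modes that Eq. (7) does not describe. Represent lattice modes by $-N/2<l\le N/2$, and call $l$ *remote* if $|l|>K=N^{1/4}$. Expand
$$
|\psi|^2=\sum_jV_je^{ijx},\qquad \psi^2=\sum_jW_je^{ijx}.
$$
For remote $l$ and $j\in\mathbb Z$, put $l'=j-l$ and define
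$$
\Delta_{l,j}=\tfrac12(\Omega_l+\Omega_{l'}-\nu j)+(b_l+b_{l'})V_0,
$$
$$
\chi_{l,j}=b_lb_{l'}|W_j|^2-\Delta_{l,j}^2-\Gamma^2,\qquad \chi_*=\sup_{l,j}\chi_{l,j}.\tag{8}
$$
The three terms of $\chi_{l,j}$ measure the pumping of the pair $(l,l')$ by the soliton, the detuning of that pair, and its damping.

## 3. Solitons of the full system

**Theorem.** Fix $\mathcal K$, a soliton profile $\psi$ and a margin $\eta>0$. There are $r,C,\beta>0$ and $N_0$ such that the following statements hold for Eq. (1), under the scaling (4), whenever $N\ge N_0$.

**(a) Existence.** Suppose that $\psi$ is hyperbolic and $|\chi_{l,j}|\ge\eta$ for all remote $l$ and all $j$. The solutions satisfying $d(y(t))\le r$ for all real $t$ fill an invariant Lipschitz two-torus $\mathcal T$ in the phase space extended by the forcing phase. Each of them satisfies
$$
u_n(t)=\alpha\left[\psi(na-c_gt+\theta(t))e^{i\varphi_n}+\text{c.c.}+O(1/N)\right]\tag{9}
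$$
uniformly in $n$ and $t$, with $|\theta(t)-\theta(t')|\le CN^{-1}(1+\mu|t-t'|)$.

**(b) Stability.** Suppose that $\psi$ is hyperbolic, passes the envelope test, and has $\chi_*\le-\eta$. Every solution with $d(y(0))\le r$ satisfies
$$
\operatorname{dist}(y(t),\mathcal T_t)\le Ce^{-\beta\mu t}\operatorname{dist}(y(0),\mathcal T_0),\qquad t\ge0,
$$
where $\mathcal T_t$ is the section of the torus at time $t$.

**(c) Instability.** Suppose that $\psi$ fails the envelope test or that $\chi_*\ge\eta$. The initial conditions for which $d(y(t))\le r$ for all $t\ge0$ form a set of Lebesgue measure zero.

The radius $r$ does not shrink with $N$, and perturbations may involve every mode. Part (c) does not require hyperbolicity.

## 4. Dependence on the engine order

The proofs in this section use Lemma 2 of Appendix A. It shows that, for large $N$,
$$
\chi_{l,j}>-\Gamma^2/2\quad\Longrightarrow\quad |j|\le C,\quad |l|\ge c_1N,\quad |f_j(al)|\le Ca^2,\tag{10}
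$$
where $c_1>0$ and
$$
f_j(q)=\omega(\kappa+q)+\omega(\kappa-q+aj)-2\omega_f-acj .
$$
For bounded $j$, the difference $f_j-f$ is $O(a)$, as are its derivatives in $q$ and $\omega_c$.

### 4.1. The range in which the envelope test is exact

**Corollary 1.** Suppose that $s=1$, or that $\kappa>\pi/2$ on $\mathcal K$. For all large $N$, each hyperbolic profile gives a torus of solutions (9). This torus is stable if and only if the profile passes the envelope test.

*Proof.* By Lemma 1 and compactness, $|f(al)|$ is bounded below for $c_1N\le|l|\le N/2$. Equation (10) then gives $\chi_*\le-\Gamma^2/2$ for large $N$, and the theorem applies. ∎

Both wave numbers studied in Ref. [1], namely $2\pi/3$ and $11\pi/12$, lie in this range.

### 4.2. Failure at the engine order $N/4$

Let $s=-1$ and $\zeta=-\delta>1/2$. For $\Gamma=h=0$, Eq. (7) has the one-hump solution
$$
\psi_0(x)=\frac{\sqrt2\,\mathsf K}{\pi}\operatorname{dn}\!\left(\frac{\mathsf Kx}{\pi}\,\Big|\,m\right),\qquad \zeta=\frac{(2-m)\mathsf K^2}{\pi^2}.
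$$
Here $\mathsf K$ and $\mathsf E$ denote the complete elliptic integrals with parameter $m\in(0,1)$.

After conjugation and rescaling, Theorems 1 and 2 of Ref. [6] provide a family of profiles converging to a constant phase times $\psi_0$ as $\Gamma,h\to0$ at a fixed ratio. Their spectra lie in $\{0,-2\Gamma\}\cup\{\operatorname{Re}\lambda=-\Gamma\}$, so they pass the envelope test.

**Corollary 2.** Let $1/2<\zeta\le36/\pi^2$, and fix one of these profiles with sufficiently small $\Gamma$. For any $\omega_0,\omega_c>0$, every large $N$ divisible by four, and $k=N/4$, the soliton is unstable in the sense of part (c).

*Proof.* Take $l=N/2$ and $j=0$, which corresponds to the backward travelling wave. Since $\omega(3\pi/2)=\omega(\pi/2)$, one has $\Omega_l=\Omega_{l'}=\delta$ and $b_l=b_{l'}=1$. Therefore
$$
\chi_{N/2,0}=|W_0|^2-(2V_0-\zeta)^2-\Gamma^2,
$$
independently of $N$ and the stiffnesses. As $\Gamma\to0$, this tends to $(\zeta-M)(3M-\zeta)$, where $M=2\mathsf K\mathsf E/\pi^2$ is the mean of $\psi_0^2$.

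Both factors are positive. Dividing $\psi_0''-\zeta\psi_0+\psi_0^3=0$ by $\psi_0$ and averaging shows that $\zeta-M$ is the mean of $(\psi_0'/\psi_0)^2$. Also, $\mathsf E$ is the length of a quarter ellipse whose chord has length $\sqrt{2-m}$. Hence $3M>6\sqrt\zeta/\pi\ge\zeta$. ∎

### 4.3. Resonance windows below $N/4$

Let $s=-1$ and $\kappa<\pi/2$, and let $q_*\in(0,\pi)$ solve Eq. (2). Take $\mathcal K$ to be a small closed box around such a parameter point, with $I$ its interval of values of $\omega_c$. The scaling (4) is maintained as $\omega_c$ varies.

**Corollary 3.** For large $N$ and each admissible $(\omega_0,\kappa)$, one has $\chi_*\le-\Gamma^2/2$ for all $\omega_c\in I$ outside a set of measure $O(1/N)$. Suppose, however, that
$$
|W_0|>\Gamma\sqrt{1-(c/w)^2\sin^2q_*}\quad\text{on }\mathcal K.\tag{11}
$$
Then, for some constant $C$, every subinterval of $I$ of length $C/N$ contains an open window on which part (c) applies.

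*Proof.* Equation (2) can be written as
$$
\cos^2(q_*/2)=\left(\frac{\omega_0^2}{\omega_c^2}+4\sin^2\frac\kappa2\right)\frac{\cos\kappa}{\sin^2\kappa}.
$$
Thus $\partial q_*/\partial\omega_c\ne0$. Since $f'(q_*)\ne0$, the derivative $\partial f/\partial\omega_c$ is bounded away from zero near $\pm q_*$.

For each $(l,j)$, Eq. (10) confines $\omega_c$ to an interval on which $q_*-a|l|=O(a)$. Within that interval, $|f_j(al)|\le Ca^2$ holds on a set of measure $O(a^2)$. Summing over the $O(N)$ possible pairs proves the first claim.

For the second, choose $l$ so that $al$ is nearest to the value of $q_*$ at the midpoint of the subinterval. If $C$ is large, $f(al)$ has opposite signs and modulus at least $a$ at the endpoints. Since $2\mu\Delta_{l,0}=f(al)+O(a^2)$, the detuning vanishes somewhere between them. At that point Lemma 1 gives
$$
\chi_{l,0}=\frac{w^2|W_0|^2}{w^2-c^2\sin^2q_*}-\Gamma^2+O(a),
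$$
which is uniformly positive by Eq. (11). Continuity gives the window. ∎

The profiles of Sec. 4.2 satisfy Eq. (11), so the range in Corollary 1 cannot be enlarged.

Condition (11) also holds near the start of every branch that bifurcates from a uniform state $\psi_f$. Indeed, a zero eigenvalue with wave number $j$ requires
$$
|\psi_f|^4=\Gamma^2+(\delta+sj^2+2|\psi_f|^2)^2.
$$
Thus $|W_0|\ge\Gamma$ at the bifurcation point, while the right-hand side of Eq. (11) is strictly smaller than $\Gamma$.

### 4.4. Stable solitons with any number of humps

**Corollary 4.** For every focusing set $\mathcal K$ and every integer $n_h\ge1$, there are parameters $(\Gamma,\delta,h)$ and a profile with $n_h$ humps to which parts (a) and (b) apply for all large $N$, throughout $\mathcal K$.

*Proof.* Bengel and de Rijk [7, Theorem 1 and Sec. 3] study
$$
iU_t=-U_{xx}+\zeta U-|U|^2U+i\epsilon(F-U),\qquad 0<8\zeta<\pi^2F^2.
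$$
For each small $\epsilon>0$, they construct steady solutions of arbitrarily large period $L$. On one period these lie within $C_0\epsilon$ of a constant phase times a sum of $n_h$ well separated translates of $\sqrt{2\zeta}\operatorname{sech}(\sqrt\zeta x)$. The constant $C_0$ is independent of $\epsilon$ and $L$. They prove diffusive spectral stability, which implies hyperbolicity and the envelope test.

Conjugation, a phase rotation and rescaling to period $2\pi$ give profiles for Eq. (7) with
$$
\frac{V_0}{\Gamma}=\frac1{\epsilon L}\int_0^L|U|^2dx\le2C_0^2\epsilon+\frac{8n_h^2\sqrt\zeta}{\epsilon L}.
$$
This is arbitrarily small if $\epsilon$ is chosen first and $L$ second. Since $|W_j|\le V_0$ and the $b_l$ are uniformly bounded, one can ensure $\chi_*\le-\Gamma^2/2$. ∎

## 5. Conclusions and outlook

Hyperbolic envelope solitons give exact, persistent motions of large Duffing rings, provided no remote pair is marginal. Their stability is determined by the envelope spectrum and the sign of $\chi_*$. The second condition cannot be omitted in the focusing range with $k\le N/4$, and it requires only Fourier coefficients of the computed profile.

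The threshold $N_0$ has not been made explicit, so the particular computations with $N=48$ in Ref. [1] are not certified here. Marginal spectra and the point of zero dispersion are outside the stability classification. It also remains to determine when the motion on the torus is phase locked, and which states develop from the backward wave instability.

## Appendix A. Frequency mismatches

Put $J=N^{1/8}$ and
$$
E^-_{l,j}=\Omega_l-\Omega_{l-j}-\nu j,\qquad E^+_{l,j}=\Omega_l+\Omega_{j-l}-\nu j=f_j(al)/\mu .
$$
Call $(l,j)$ *resonant* if $l$ is remote, $|j|\le J$ and $|E^+_{l,j}|\le J$.

**Lemma 2.** There is $c_1>0$ such that the following hold for large $N$.

(i) If $K/2\le|l|\le2K$ and $0<|j|\le J$, then $|E^-_{l,j}|\ge J$.

(ii) If $(l,j)$ is resonant, then $|l|\ge c_1N$, and $|E^-_{l,j'}|\ge c_1N$ for $0<|j'|\le2J$. Moreover, $(j-l,j)$ is resonant and $j$ is determined by $l$. The resonant modes therefore form disjoint pairs $\{l,j-l\}$, whose members may coincide modulo $N$.

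(iii) Every $(l,j)$ with $\chi_{l,j}>-\Gamma^2/2$ is resonant and satisfies Eq. (10). The number of these is bounded independently of $N$.

*Proof.* The mean value theorem gives
$$
\mu E^-_{l,j}=aj\,(\omega'(p)-c)\quad\text{for some }p\text{ with }|p-\kappa-al|\le a|j|.\tag{A.1}
$$
Near $\kappa$, the ratio $\omega''(p)/\omega''(\kappa)$ is at least $1/2$. In case (i), this gives $|E^-_{l,j}|\ge K/2-J\ge J$.

The same bound gives $s(\Omega_l-\delta-\nu l)\ge l^2/2$ for $|l|\le2c_1N$, if $c_1$ is small. Hence $|E^+_{l,j}|\ge l^2/2-2|\delta|>J$ when $K<|l|\le c_1N$ and $|j|\le J$.

A resonant $l$ thus has $al$ bounded away from zero and $f(al)=O(aJ)\to0$. By Lemma 1(iii) and compactness, $|\omega'(\kappa+al)-c|$ is bounded below. Equation (A.1) gives the bound on $E^-_{l,j'}$, after decreasing $c_1$.

Since $E^+_{j-l,j}=E^+_{l,j}$, the partner is resonant. If $(l,j'')$ were also resonant with $j''\neq j$, then
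$$
c_1N\le|E^-_{j-l,\,j-j''}|=|E^+_{l,j}-E^+_{l,j''}|\le2J,
$$
which is impossible. This proves (ii).

In case (iii), $|W_j|$ is bounded below and $|\Delta_{l,j}|$ is bounded above. Thus $j$ and $E^+_{l,j}$ are bounded, which proves resonance and Eq. (10).

It remains to count these pairs. Lemma 1 and $f''(0)\ne0$ show that $|f|+|f'|+|f''|$ is uniformly positive. The circle is therefore covered by boundedly many arcs, on each of which one of $|f_j|,|f_j'|,|f_j''|$ is bounded below. On each arc, the set $|f_j|\le Ca^2$ consists of at most two intervals of length $O(a)$. These contain boundedly many points $al$. ∎

## Appendix B. The flow over a slow time interval

### B.1. Averaging

**Lemma 3.** Let $D$ be a real diagonal operator on $\ell^1$. Let $B_0(\tau)$ and $B_1(\tau)$ be continuous, uniformly bounded families of real-linear operators. Suppose that
$$
I(\tau)=\int_0^\tau e^{i\tau'D}B_1(\tau')e^{-i\tau'D}\,d\tau'
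$$
has norm at most $\varepsilon$ on $[0,T]$. Then the propagators generated by $-iD+B_0$ and $-iD+B_0+B_1$ differ by at most $C_T\varepsilon$, with $C_T$ independent of $D$.

*Proof.* For a solution $v$ of the second equation, $\tilde v=e^{i\tau D}v$ and $\tilde v'$ are bounded by $C_T\|v(0)\|$. The contribution of $B_1$ to the integral equation for $\tilde v$ equals $I(\tau)\tilde v(\tau)-\int_0^\tau I\tilde v'$. Gronwall's inequality completes the proof. ∎

Each coupling below is a sum over $j$ of weighted shifts or reflections, with rapidly decreasing coefficients. Terms with $|j|>J$ have total norm $O(1/N)$. A matrix entry with mismatch $E$ acquires the factor $e^{iE\tau}$, whose integral is at most $2/|E|$ in modulus. Entries with $|E|\ge J$ can therefore be removed or inserted at a total cost $o(1)$ in operator norm, as $N\to\infty$.

### B.2. Reduction to independent blocks

Use the real Banach space
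$$
X=\ell^1(\mathbb Z)\oplus\ell^1(\{\text{remote modes}\}).
$$
The physical modes $|l|\le K$ occupy their own positions in the first summand. Its other positions hold uncoupled *auxiliary* variables, which obey
$$
iz_l'=(\delta+\nu l+sl^2+2V_0-i\Gamma)z_l.
$$
The physical system is the invariant subspace on which they vanish.

Let $\mathbb T$ be $\mathbb R$ modulo the minimal period of $\psi$. Then $\Phi(\theta)=(\psi(\cdot+\theta),0)$ embeds $\mathbb T$ in $X$. Given $T_0$, choose $T\in[T_0,T_0+1]$ so that $T/\mu$ is a multiple of the forcing period. Let $\mathcal F$ be the map from $\tau=0$ to $\tau=T$, and put $\rho=-\nu T$.

Write $\vartheta=\theta-\nu\tau$. Define $A(\theta)$ as the time-$T$ propagator of the following independent blocks.

1. On the first summand, take Eq. (7) linearised about $\psi(\cdot+\theta)$, and translate its solution by $-\nu\tau$.
2. For each resonant $(l,j)$, take
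$$
iv_l'=(\Omega_l+2b_lV_0-i\Gamma)v_l+b_lW_je^{ij\vartheta}\,\overline{v_{j-l}}.\tag{B.1}
$$
3. On the set $\mathcal R$ of remaining remote modes, take
$$
iv_l'=(\Omega_l-i\Gamma)v_l+2b_l\sum_{|j|\le J,\ l-j\in\mathcal R}V_je^{ij\vartheta}v_{l-j}.\tag{B.2}
$$

Because $\psi$ is smooth, $A^{\pm1}$ and their first two $\theta$-derivatives are bounded uniformly in $N$. Also, $A(\theta)\Phi'(\theta)=\Phi'(\theta+\rho)$.

**Lemma 4.** Fix $T_0$. On a neighbourhood of $\Phi(\mathbb T)$ of size independent of $N$, the first two derivatives of $\mathcal F$ are uniformly bounded. A solution starting within a small distance $\varepsilon$ of $\Phi(\theta)$ remains within $C(\varepsilon+1/N)$ of $\Phi(\theta-\nu\tau)$ for $0\le\tau\le T$. Finally,
$$
\sup_\theta\|D\mathcal F(\Phi(\theta))-A(\theta)\|=o(1).
$$

*Proof.* The group $e^{-i\tau\Omega}$ is isometric. All other terms of Eq. (5) are polynomial maps with bounds independent of $N$. Duhamel's formula therefore bounds the derivatives of the flow along bounded solutions.

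Insert $Y=\psi(x+\theta-\nu\tau)$ into Eq. (5). By Eqs. (6) and (7), the terms without $\varphi$ leave a residual $O(1/N)$. For $|j|\le J$, the mismatches of the other terms, multiplied by $\mu$, are within $o(1)$ of
$$
\omega(3\kappa)-3w,\qquad 2w,\qquad \omega(3\kappa)+3w .
$$
These are nonzero by Lemma 1(i), so their Duhamel integrals are $O(\mu)$. The Fourier tails and auxiliary components are $O(1/N)$. Gronwall's inequality gives the approximation of the flow, and with it the required boundedness.

In the variational equation, the solution may now be replaced by $Y$ at a cost $O(1/N)$. Put $p=\kappa+al$. The couplings containing $\varphi$ have mismatches which, multiplied by $\mu$, are within $o(1)$ of
$$
\omega(p)-\omega(p\mp2\kappa)\mp2w,\qquad 2\omega(p),\qquad \omega(p)+\omega(p+2\kappa)+2w.
$$
These are uniformly nonzero by Lemma 1(i). Lemma 3 removes the couplings and leaves
$$
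iv'=(\Omega-i\Gamma)v+b(2|Y|^2v+Y^2\bar v).
$$

The $V_j$ couplings have mismatch $E^-_{l,j}$, and the $W_j$ couplings have mismatch $E^+_{l,j}$. The following can thus be removed:

- $V_j$ couplings between a mode $|l|\le K$ and a remote mode, by Lemma 2(i);
- $V_j$ couplings with $j\ne0$ involving a resonant mode, by Lemma 2(ii);
- nonresonant $W_j$ couplings involving a remote mode, by definition.

The remote modes now obey Eqs. (B.1) and (B.2). For $|l|\le K$, omit the remainders in Eq. (6), at a cost $O(K^3/N)=o(1)$.

Finally, insert the LLE couplings that involve an auxiliary mode. Their mismatches are $sj(2l-j)$ with $j\neq0$, or $2\delta+s(l^2+(j-l)^2)$. For $|j|\le J$ these exceed $J$ in modulus. The resulting propagator is $A(\theta)$. ∎

### B.3. Growth rates

Put $\sigma_{l,j}=\sqrt{\chi_{l,j}+\Gamma^2}$, which is nonnegative or purely imaginary. The *exponents* are the real parts of the eigenvalues of $\mathcal L$, the numbers $-\Gamma\pm\operatorname{Re}\sigma_{l,j}$ for resonant $(l,j)$, and $-\Gamma$.

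**Lemma 5.** The number of positive exponents is bounded independently of $N$. Let $0<g\le\Gamma/4$, and let $\lambda>-\Gamma/2$ be at distance at least $g$ from every exponent. There are projections $\Pi_\lambda(\theta)$ onto the directions with exponent above $\lambda$ such that
$$
A(\theta)\Pi_\lambda(\theta)=\Pi_\lambda(\theta+\rho)A(\theta),
$$
$$
\|A(\theta)(1-\Pi_\lambda(\theta))\|\le C_ge^{(\lambda-g/2)T},\qquad
\|A(\theta)^{-1}\Pi_\lambda(\theta+\rho)\|\le C_ge^{-(\lambda+g/2)T}.
$$
The constant $C_g$, and bounds for $\Pi_\lambda$ and its first two derivatives, are independent of $N$ and $T$.

*Proof.* Each block is treated separately.

*The envelope block.* The last step of Lemma 4 shows that $e^{\tau\mathcal L}$ is a norm limit of direct sums of a finite matrix and a diagonal operator of norm $e^{-\Gamma\tau}$. Its essential growth bound is therefore at most $-\Gamma$.

For a strongly continuous semigroup, a right half-plane strictly beyond that bound contains only finitely many spectral points of the generator. They are eigenvalues of finite multiplicity and determine the growth rates above that level [17, Sec. V.3]. This gives the estimates. Translating $\psi$ changes $\mathcal L$ by a bounded operator depending smoothly on $\theta$, so the Riesz projections are smooth.

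*The pairs.* Substitute
$$
v_l=\sqrt{b_l}\,e^{ij\vartheta/2+i\varpi\tau}z_1,\qquad v_{l'}=\sqrt{b_{l'}}\,e^{ij\vartheta/2-i\varpi\tau}z_2,
$$
with $\varpi=\tfrac12(\Omega_{l'}-\Omega_l)+(b_{l'}-b_l)V_0$. The vector $(z_1,\bar z_2)$ then has the constant generator $H-\Gamma$, where
$$
H=\begin{pmatrix}-i\Delta&-iG\\ i\bar G&i\Delta\end{pmatrix},\qquad G=\sqrt{b_lb_{l'}}\,W_j,\qquad H^2=\sigma^2 .
$$
Hence $e^{\tau H}=\cosh(\sigma\tau)+H\sinh(\sigma\tau)/\sigma$. If $|\Delta|\le2|G|+1$, then $H$ is bounded. Otherwise $H/\sigma$ is bounded. In both cases,
$$
\|e^{\tau H}\|\le C(1+\tau)e^{\tau\operatorname{Re}\sigma}.
$$

This suffices when both exponents are below $\lambda$. Otherwise $\sigma>\Gamma/2$, and the bounded projection $(1+H/\sigma)/2$ separates them. In the variables $(v_l,\overline{v_{l'}})$, this projection depends on time and $\theta$ only through $e^{ij\vartheta}$. Here $j$ is bounded because $|G|>\Gamma/2$, which gives the derivative bounds. If $l\equiv l'$, the same formulas apply on the invariant real subspace $z_1=z_2$.

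*The remaining modes.* By Eq. (B.2), $z=e^{\Gamma\tau}b^{-1/2}v$ evolves under a Hermitian matrix and conserves its $\ell^2$ norm. Start from a unit coordinate vector at $l_0$, and let $Q$ multiply by the cyclic distance to $l_0$.

The commutator of $Q$ with this matrix has $\ell^2$ operator norm at most $C\sum|j||V_j|$. Thus $\|Qz\|_2\le C\tau$, and the Cauchy–Schwarz inequality gives
$$
\|z\|_1\le C\|(1+Q)z\|_2\le C(1+\tau).
$$
Taking the supremum over $l_0$ bounds the $\ell^1$ propagator by $C(1+\tau)e^{-\Gamma\tau}$.

The count of positive exponents follows from the envelope block and Lemma 2(iii). ∎

## Appendix C. Proof of the theorem

Constants are chosen in this order: the gap $g$, the time $T_0$, the radii, and $N_0$.

### C.1. Existence and stability

Under the hypotheses of (a), there is a uniform $g$ such that all exponents except the simple translation exponent have modulus at least $2g$. Put
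$$
\Pi^u=\Pi_g,\qquad \Pi^c=\Pi_{-g}-\Pi_g,\qquad \Pi^s=1-\Pi_{-g}.
$$
Choose $T_0$ so that $A\Pi^s$ and $B(\theta)=A(\theta)^{-1}\Pi^u(\theta+\rho)$ have norm at most $1/4$.

The scalar condition $\Pi^c(\theta)(z-\Phi(\theta))=0$ defines a smooth phase near $\Phi(\mathbb T)$. It involves only the first summand of $X$, so it is independent of $N$. This gives coordinates
$$
z=\Phi(\theta)+\Pi^s(\theta)z^s+\Pi^u(\theta)z^u,
$$
with $z^s,z^u$ in the respective ranges. The same formula also defines $z$ for arbitrary small $z^s,z^u\in X$. The coordinates of $\mathcal F(z)$ are
$$
\theta_1=\theta+\rho+R_0,\qquad z_1^s=A\Pi^sz^s+R_s,\qquad z_1^u=A\Pi^uz^u+R_u.\tag{C.1}
$$

At $z^s=z^u=0$, Lemma 4 shows that the remainders are $O(1/N)$. Their first derivatives there are $o(1)$, by Lemma 4, invariance of the projections and $A\Phi'=\Phi'(\cdot+\rho)$. Their second derivatives are uniformly bounded. On $\|z^s\|,\|z^u\|\le r_0$ they therefore have Lipschitz constants at most $\varepsilon=Cr_0+o(1)$.

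Consider pairs of 1-Lipschitz maps $S,U:\mathbb T\to X$ bounded by $r_0$, with the supremum metric. For small $\varepsilon$, the map
$$
\Theta(\theta)=\theta+\rho+R_0(\theta,S(\theta),U(\theta))
$$
is a circle homeomorphism. It and its inverse have Lipschitz constants $1+O(\varepsilon)$. Define
$$
S^{\rm new}(\Theta(\theta))=A(\theta)\Pi^s(\theta)S(\theta)+R_s,\qquad
U^{\rm new}(\theta)=B(\theta)\,[U(\Theta(\theta))-R_u],
$$
with the remainders evaluated at $(\theta,S(\theta),U(\theta))$.

The new maps have Lipschitz constants at most $1/4+O(\varepsilon)$ and size at most $(1/4+O(\varepsilon))r_0+O(1/N)$. The transformation contracts distances by a factor $1/4+O(\varepsilon)$. For small $r_0$ and large $N$, it therefore has a unique fixed point. This fixed point is $O(1/N)$, because the image of $(0,0)$ is $O(1/N)$.

At the fixed point, $S$ and $U$ take values in the ranges of $\Pi^s$ and $\Pi^u$. The second equation says that $\Pi^u(\theta+\rho)$ annihilates $U(\Theta)-z_1^u$. That vector lies in the range of the nearby projection $\Pi^u(\Theta)$, so it vanishes. The graph is thus a Lipschitz circle $\mathcal C$ with $\mathcal F(\mathcal C)=\mathcal C$. Its auxiliary components vanish, since they would otherwise be unbounded in backward time.

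For any point of the tube, put $e^s=\|z^s-S(\theta)\|$ and $e^u=\|z^u-U(\theta)\|$. Comparing its image under Eq. (C.1) with that of the point of $\mathcal C$ having the same phase gives
$$
e_1^s\le\tfrac14e^s+2\varepsilon(e^s+e^u),\qquad e_1^u\ge4e^u-2\varepsilon(e^s+e^u).\tag{C.2}
$$
Take $\varepsilon\le1/16$. If $e^u>e^s$, this inequality persists and $e^u$ grows geometrically until the orbit leaves the tube. Otherwise $e_1^s\le e^s/2$. Hence every orbit that stays in the tube in both time directions lies on $\mathcal C$.

By Lemma 4, solutions through $\mathcal C$ satisfy $d(y(t))=O(1/N)$ for all $t$. For small fixed $r$ and large $N$, they are therefore exactly the solutions specified in (a). That description is unchanged by a shift of one forcing period. Thus $\mathcal C$ is invariant under the period map, which is close to a rotation on it, and the solutions sweep out a torus.

Over each slow interval of length $T$, the phase differs from uniform translation by $O(1/N)$. This proves Eq. (9) and the drift bound.

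Under the hypotheses of (b), $\Pi^u=0$. Equation (C.2) shows that $e^s$ decreases by at least half at each step. It is comparable to the distance from $\mathcal C$, and Lemma 4 and Gronwall's inequality control the intermediate times. This proves (b). ∎

### C.2. Instability

Under the hypotheses of (c), the largest exponent is bounded below by a positive constant. Since there are boundedly many positive exponents, some $\lambda>0$ below the largest is separated from all exponents by a uniform gap $g$. Write $\Pi=\Pi_\lambda$, so that $\Pi\neq0$ and $\Pi\Phi'=0$. Choose $T_0$ so that
$$
\|A(1-\Pi)\|\le\tfrac14e^{\lambda T},\qquad \|Av\|\ge4e^{\lambda T}\|v\|\quad\text{for }v\in\operatorname{Ran}\Pi .\tag{C.3}
$$

Let $Z$ be the closed set of initial conditions that satisfy $d(y(t))\le r$ for all $t\ge0$. Take two $\mathcal F$-orbits $z_n,\tilde z_n$ starting in $Z$, and put $v_n=\tilde z_n-z_n$. Choose phases with $\|z_n-\Phi(\theta_n)\|\le2r$. For large $N$, Lemma 4 gives $\theta_{n+1}=\theta_n+\rho+O(r)$.

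Suppose that
$$
\|(1-\Pi(\theta_n))v_n\|\le\|\Pi(\theta_n)v_n\|,\qquad \|v_n\|\le r_1,\tag{C.4}
$$
where $r_1$ is small and fixed. Both orbits lie within $2r$ of the embedded circle, whose tangent is annihilated by $\Pi$. Taylor's theorem therefore gives
$$
\|v_n\|\le2\|\Pi(\theta_n)v_n\|\le C(\|v_n\|^2+r).
$$
If $Cr_1\le1/2$, then $\|v_n\|\le2Cr$. Lemma 4 now yields
$$
\|v_{n+1}-A(\theta_n)v_n\|\le(O(r)+o(1))\|v_n\|.
$$

For $r$ sufficiently small and $N$ large, Eq. (C.3) shows that Eq. (C.4) holds at step $n+1$ and that $\|\Pi v\|$ has at least doubled. By induction, $v_n$ remains bounded while this component doubles at every step. Thus Eq. (C.4) can hold at $n=0$ only if $v_0=0$.

Near any point of $Z$, a single phase $\theta_0$ can be used. Take a nonzero vector in $\operatorname{Ran}\Pi(\theta_0)$ and delete its auxiliary components. The relative change is $o(1)$, because its first component lies in a translate of a fixed finite-dimensional subspace of $\ell^1(\mathbb Z)$. The result is a physical direction satisfying the first inequality in Eq. (C.4).

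Locally, every line in that direction meets $Z$ at most once. By Fubini's theorem, $Z$ has Lebesgue measure zero. ∎
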